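\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{cite,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Planar Soap Bubbles from a Single Circle Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Eppstein's theorem that a multigraph is the graph of a planar soap bubble cluster exactly when it is planar, 3-regular, and bridgeless. Bridges are excluded by a balance of forces. In the other direction, a connected graph is drawn all at once from a circle packing with a disk for each vertex and each face, and the pressure of each bubble is half the curvature of its disk. The proof needs no decomposition into 3-connected components, no gluing, no power diagram, and no M\"obius invariance of equilibrium.
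\end{abstract}

\section{Introduction}

The laws governing soap bubbles are local: they say how a film bends and how films meet. It is much less obvious which global patterns of bubbles these laws allow. The question takes a clean form for bubbles pressed between two nearby sheets of glass. Seen from above, the films are circular arcs meeting in threes, so they draw a planar graph, and one may ask which graphs occur.

Eppstein~\cite{Epp-soap} showed that the answer is the 3-regular planar multigraphs without bridges. His proof, whose journal version is~\cite{Epp-DCG}, is the only one we know of. It first replaces the existence of pressures by a condition on the curvatures at each vertex. It then translates that condition into one on triple crossings of circles, and deduces that M\"obius transformations take clusters to clusters. This invariance rules out bridges. The converse has three cases. The graph with two vertices is drawn by hand. A simple 3-connected graph is drawn as a power diagram, defined through hyperbolic geometry, of a circle packing of its dual. Any other graph is decomposed by an SPQR tree; a structure theorem for the SPQR trees of 3-regular graphs then allows separate drawings of the pieces to be shrunk and glued together~\cite{Epp-lombardi}.

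In this paper we replace these steps by three observations.
\begin{itemize}
\item Tension and pressure together define a flow on the edges of a cluster, and a flow must vanish on a bridge.
\item Several edges may separate the same two faces, although two disks can touch only once. This is why packing the dual fails for graphs that are not 3-connected. But if the vertices also have disks, one of these edges can pass between the disks of the two faces, and each of the others can pass directly from the disk of one endpoint into the disk of the other. One packing then suffices.
\item The circle midway between two tangent disks has curvature equal to half the difference of their curvatures. The pressures can therefore simply be written down.
\end{itemize}
Like the earlier proof, ours uses the circle packing theorem. So that this citation conceals no work, an appendix proves that theorem as well. No lemma of~\cite{Epp-soap,Epp-lombardi,Epp-DCG} is assumed.

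Several of our ingredients have precedents. Using circle packings for this problem, and checking the angles at a vertex by making three tangent disks congruent, are Eppstein's ideas; for 3-connected graphs our drawing is the same as his. Duncan et al.~\cite{DunEppGoo} placed three arcs at equal angles inside a disk for each vertex, obtaining drawings with two arcs per edge. The conservation law for our flow is a form of Moukarzel's vertex equilibrium equation~\cite[Eq.~(16)]{Mou}, and is a planar analogue of the balancing formula for surfaces of constant mean curvature~\cite{KorKusSol}. What we add is the packing that combines vertex disks with face disks, the explicit pressures, and the application of the conservation law to bridges.

\section{The equilibrium conditions}

We use the same notion of a cluster as~\cite{Epp-soap}. A directed circular arc of radius $r$ has \emph{signed curvature} $1/r$ if it turns left and $-1/r$ if it turns right; a line segment has signed curvature zero. A \emph{planar soap bubble cluster} is a crossing-free drawing of a finite multigraph in the plane, with circular arcs or line segments as edges, that obeys the following two laws. The faces of the drawing, including the unbounded one, are its \emph{bubbles}.
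\begin{itemize}
\item \emph{Plateau's law.} Three edge ends meet at each vertex, at angles of $2\pi/3$.
\item \emph{The Young--Laplace equation.} The bubbles can be assigned real numbers, their \emph{pressures}, so that the signed curvature of each directed edge is the pressure on its left minus the pressure on its right.
\end{itemize}
The surface tension has been absorbed into the unit of pressure. As in~\cite{Epp-soap}, the equilibrium is not required to be stable.

\section{Force balance and bridges}

\begin{lemma}
\label{lem:bridge}
The graph of a planar soap bubble cluster has no bridge.
\end{lemma}

\begin{proof}
Suppose that $e$ is a bridge, so that $e$ is the only edge leaving some set $S$ of vertices. Identify the plane with $\mathbb{C}$, placing the origin on $e$. A directed edge $z(s)$ of signed curvature $\kappa$, parameterized by arc length, satisfies $z''=i\kappa z'$. Hence
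\[
\varphi=z'-i\kappa z
\]
is constant along each directed edge. Reversing the edge negates $\varphi$.

For the three edges directed out of a vertex, the unit tangents $z'$ at the vertex add to zero by Plateau's law. The curvatures have the form $p_1-p_2$, $p_2-p_3$, $p_3-p_1$, so they add to zero too. Thus the three values of $\varphi$ add to zero. When we sum this equation over $S$, the edges with both ends in $S$ cancel, leaving $\varphi(e)=0$. But evaluating at the origin gives $|\varphi(e)|=|z'|=1$.
\end{proof}

\section{Tangent disks and their midcircles}

We add a point $\infty$ to the plane. A \emph{disk} is the closed inside of a circle, a closed halfplane, or the closed outside of a circle; the last two kinds contain $\infty$. Its \emph{curvature} $k$ is $1/r$, $0$, or $-1/r$ respectively, where $r$ is the radius. This is the signed curvature of its boundary, directed with the disk on the left. M\"obius transformations, among which we count reflections, preserve disks and angles, and those that fix $\infty$ are the similarities.

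Two disks $A$ and $B$ \emph{touch} if they have exactly one common point, their \emph{contact point}. By sending this point to $\infty$ we can turn them into the halfplanes above and below a horizontal strip. We call this a \emph{strip view} of $A$ and $B$; it is unique up to similarity. In it, every disk touching both $A$ and $B$ is inscribed in the strip, and so is centered on the midline. Two such disks touch only when one is immediately to the left of the other.

The circle or line that appears as the midline of the strip is the \emph{midcircle} $M(A,B)$. It passes through the contact point and separates $A$ from $B$. By its definition, M\"obius transformations take midcircles to midcircles.

\begin{lemma}
\label{lem:mid}
If $A$ and $B$ touch at a finite point, then $M(A,B)$, directed with $A$ on its left, has signed curvature $\frac12k(A)-\frac12k(B)$.
\end{lemma}

\begin{proof}
Put the contact point at $0$, with the inward normal of $A$ along the positive real axis. The disk of curvature $k$ having this boundary point and inward normal is given by $k|z|^2\le 2\Re z$, and the map $w=1/z$ takes it to the halfplane $\Re w\ge k/2$. So $A$ becomes $\Re w\ge k(A)/2$ and, symmetrically, $B$ becomes $\Re w\le -k(B)/2$. The side of the midline containing $A$ is $\Re w\ge (k(A)-k(B))/4$, which is the image of a disk of curvature $(k(A)-k(B))/2$.
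\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=3,baseline=0pt]
\clip (-.75,-.74) rectangle (.85,.74);
\foreach \t in {60,180,300} {\draw[fill=black!12] (\t:1.1547) circle (1);}
\draw (0,0) circle (.1547);
\foreach \t in {0,120,240} {
  \draw[dashed] (0,0)--(\t:.5774);
  \draw[very thick] (0,0)--(\t:.1547);}
\node at (60:.55) {$A$};
\node at (300:.55) {$B$};
\node at (180:.5) {$C$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=.55,baseline=0pt,font=\scriptsize]
\foreach \y in {2.2,-2.2} {
  \begin{scope}[shift={(0,\y)}]
  \fill[black!12] (-7,1) rectangle (7,1.8);
  \fill[black!12] (-7,-1) rectangle (7,-1.8);
  \draw (-7,1)--(7,1) (-7,-1)--(7,-1);
  \node at (0,1.4) {$D_A$};
  \node at (0,-1.4) {$D_B$};
  \end{scope}}
\begin{scope}[shift={(0,2.2)}]
  \draw[fill=black!12] (-3,0) circle (1) (3,0) circle (1);
  \draw (-1,0) circle (1) (1,0) circle (1);
  \draw[very thick] (-1.268,0)--(1.268,0);
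  \fill (-1.268,0) circle (.12) (1.268,0) circle (.12);
  \node at (-3,0) {$D_C$};  \node at (3,0) {$D_{C'}$};
  \node at (-1,.5) {$D_v$}; \node at (1,.5) {$D_u$};
\end{scope}
\begin{scope}[shift={(0,-2.2)}]
  \draw[fill=black!12] (-2,0) circle (1) (2,0) circle (1);
  \draw (-4,0) circle (1) (4,0) circle (1);
  \draw[very thick,->] (3.732,0)--(7,0);
  \draw[very thick,->] (-3.732,0)--(-7,0);
  \fill (-3.732,0) circle (.12) (3.732,0) circle (.12);
  \node at (2,0) {$D_C$};  \node at (-2,0) {$D_{C'}$};
  \node at (4,.5) {$D_v$}; \node at (-4,.5) {$D_u$};
  \node at (0,0) {$\cdots$};
\end{scope}
\end{tikzpicture}
\caption{Left: the three arms of Lemma~\ref{lem:arms}, inside the small disk $D$. Right: strip views of a secondary edge (top) and of a primary edge, which passes through $\infty$ in this view (bottom). In the bottom view $C$ and $C'$ may be the same face.}
\label{fig:views}
\end{figure}

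\begin{lemma}
\label{lem:arms}
Let $A$, $B$, $C$, $D$ be four mutually touching disks. Then $D$ contains three arcs, its \emph{arms}, that run from a common interior point to its boundary, one along each of $M(A,B)$, $M(B,C)$, and $M(C,A)$. For every ordering of $A$, $B$, $C$ they have the following properties.
\begin{enumerate}
\item[(a)] The arms meet only at their common endpoint, where they form angles of $2\pi/3$.
\item[(b)] Removing the arms cuts $D$ into three sectors. The sector between the arms on $M(A,B)$ and $M(C,A)$ lies on the same side of both midcircles as $A$, and contains the contact point of $A$ and $D$.
\item[(c)] In a strip view of $A$ and $B$, the arm on $M(A,B)$ points away from $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a strip view of $A$ and $B$, the four disks are determined up to similarity. So all such quadruples are M\"obius equivalent, and we may assume that $A$, $B$, $C$ are congruent disks surrounding $D$ (Figure~\ref{fig:views}, left). By Lemma~\ref{lem:mid} their midcircles are their common tangents at the contact points, which are the three axes of symmetry. Take as arms the radii of $D$ pointing directly away from $A$, $B$, and $C$. Properties (a) and (b) follow from the symmetry. For (c), the set $M(A,B)\cap D$ has one end at the contact point of $C$ and $D$, and the arm leads to the other end.
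\end{proof}

A \emph{triangulation} is a simple graph with at least four nodes, embedded in the sphere so that every face is a triangle. The \emph{gaps} of a family of disks are the components of the complement of their union. We need the circle packing theorem in the following standard form, and prove it in the appendix.

\begin{theorem}[Koebe~\cite{Koe}]
\label{thm:koebe}
For every triangulation $H$ there are disks $D_x$ with disjoint interiors, one for each node $x$, such that two disks touch exactly when their nodes are adjacent. The gaps correspond one-to-one with the triangles of $H$, and the gap of a triangle $xyz$ is one of the two components of the complement of $D_x\cup D_y\cup D_z$.
\end{theorem}

\section{From graphs to soap bubbles}

Let $G$ be a connected, bridgeless, 3-regular multigraph embedded in the sphere. It has no loop, since the other edge at the vertex of a loop would be a bridge. Each edge lies on a cycle and so separates two different faces. Consequently the three faces at each vertex are distinct.

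For each pair of adjacent faces, choose one of the edges that separate them and call it \emph{primary}. Call all remaining edges \emph{secondary}. We form a graph $H$ whose nodes are the vertices and the faces of $G$. Place a node inside each face, and join it by \emph{spokes} to the vertices around that face. The spokes cut the sphere into quadrilaterals $uAvB$, one for each edge $uv$ of $G$, where $A$ and $B$ are the faces that the edge separates. In this quadrilateral draw
\[
\text{the diagonal $AB$ if the edge is primary,}\qquad
\text{the diagonal $uv$ if it is secondary.}
\]
The spokes and the diagonals are the edges of $H$.

\begin{lemma}
\label{lem:H}
$H$ is a triangulation, in which each vertex of $G$ and its three faces are mutually adjacent.
\end{lemma}

\begin{proof}
Only the absence of parallel edges needs an argument. No two spokes are parallel, because the faces at a vertex are distinct. No two diagonals $AB$ are parallel, by the choice of the primary edges. It remains to show that parallel edges of $G$ are never secondary.

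Two edges from $u$ to $v$ form a closed curve. The third edges at $u$ and at $v$ leave this curve on the same side, as otherwise they would be bridges. Since $G$ is connected, the opposite side is a face bounded by the two parallel edges alone. The faces across these two edges are distinct, being the other two faces at $u$. So each of the two edges is the only one separating its pair of faces, and both are primary.
\end{proof}

Apply Theorem~\ref{thm:koebe} to $H$, obtaining a \emph{vertex disk} $D_v$ for each vertex and a \emph{face disk} $D_A$ for each face of $G$. By a M\"obius transformation, arrange that $\infty$ is interior to some face disk. In each vertex disk $D_v$, draw the arms given by Lemma~\ref{lem:arms} for the three face disks that touch it, and place $v$ at their common endpoint. An edge of $G$ separating faces $A$ and $B$ then has an arm at each of its ends, both lying on $M(D_A,D_B)$.

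\begin{lemma}
\label{lem:draw}
The arms extend to a crossing-free drawing of $G$ in which each edge separating faces $A$ and $B$ is an arc of $M(D_A,D_B)$. The drawing avoids the interiors of the face disks, and meets each vertex disk only in its three arms.
\end{lemma}

\begin{proof}
Let the edge $uv$ separate $A$ and $B$, and let $C$ and $C'$ be the third faces at $v$ and at $u$ respectively. In a strip view of $D_A$ and $D_B$, the disks of $u$, $v$, $C$, and $C'$ are all inscribed in the strip (Figure~\ref{fig:views}, right). We may assume that $D_C$ is immediately to the left of $D_v$. By Lemma~\ref{lem:arms}(c), the arm of our edge at $v$ points to the right.
\begin{itemize}
\item Suppose the edge is secondary. Then $D_u$ touches $D_v$, necessarily on the right. In turn $D_{C'}$ must touch $D_u$ on the right, so the arm at $u$ points to the left. The two arms meet at the contact point of $D_u$ and $D_v$, and together form a segment of the midline.
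\item Suppose the edge is primary. Then $vAB$ and $uAB$ are triangles of $H$. The gap of $vAB$ is the whole of the open strip on one side of $D_v$; as $D_C$ is on the left, the gap is on the right. The gap of $uAB$ is disjoint from it, and so is the whole of the open strip to the left of $D_u$. Hence $D_{C'}$ is to the right of $D_u$, and the arm at $u$ points to the left. Extend both arms along the midline, through these two gaps, until they meet at infinity, the contact point of $D_A$ and $D_B$.
\end{itemize}
Either way we obtain an arc of the midcircle from $v$ to $u$.

The two gaps and the contact point used to extend a primary edge are used by no other edge, and they are disjoint from all vertex disks and from the interiors of the face disks. Arms in the same disk meet only at their vertex. Finally, two vertex disks intersect only if their vertices are joined by a secondary edge, and then their contact point lies on the two arms of that edge and on no other arm.
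\end{proof}

\begin{lemma}
\label{lem:pressure}
This drawing is a planar soap bubble cluster. Each bubble contains the interior of exactly one face disk $D_A$, and may be given the pressure $\frac12k(D_A)$.
\end{lemma}

\begin{proof}
The point $\infty$ is interior to a face disk, so the edges are bounded arcs or segments, and all contact points are finite. Plateau's law is Lemma~\ref{lem:arms}(a).

The interior of each face disk lies in a single bubble. Conversely, each bubble has a corner at some vertex $v$, and so contains a sector of $D_v$. By Lemma~\ref{lem:arms}(b) it contains a boundary point of a face disk, and hence the interior of that disk. By Euler's formula, the drawing has as many bubbles as the original embedding of $G$ has faces. So each bubble contains the interior of exactly one face disk, and the pressures are well defined.

Consider an edge of $G$ separating $A$ and $B$, and direct its midcircle with $D_A$ on the left. By Lemma~\ref{lem:arms}(b), the bubble on the left of the edge is that of $D_A$, and the bubble on the right is that of $D_B$. The Young--Laplace equation for this edge is now Lemma~\ref{lem:mid}.
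\end{proof}

The characterization follows.

\begin{theorem}[Eppstein~\cite{Epp-soap}]
A finite multigraph is the graph of a planar soap bubble cluster if and only if it is planar, 3-regular, and bridgeless.
\end{theorem}

\begin{proof}
The graph of a cluster is planar and 3-regular by definition, and bridgeless by Lemma~\ref{lem:bridge}. Conversely, if a multigraph has these three properties, then Lemma~\ref{lem:pressure} realizes each of its connected components. Add a constant to the pressures of each of these clusters so that its outside pressure is zero, and place the clusters side by side.
\end{proof}

The construction also gives some control over the result. For a connected graph we were free to choose both the embedding and the face disk containing $\infty$. So the faces of any embedding can be realized as the bubbles of a cluster, with any one of them as the outside.

{\raggedright
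}

\appendix

\section{Proof of the circle packing theorem}

We include a proof of Theorem~\ref{thm:koebe}, assembled from known ideas. It follows Thurston's method of first solving for the radii~\cite{Thu}, with a monotonicity argument of the kind used in~\cite{Bow,FelRot}. The comparison with a straight-line drawing is also a known device; we recall it from Lov\'asz's exposition~\cite{Lov}. We use F\'ary's theorem~\cite{Far}: every simple plane graph can be redrawn, with the same faces, so that its edges are straight.

\begin{proof}
Draw $H$ with straight edges, and let $\alpha_x$ be the total angle of the bounded triangles at node $x$. Thus $\alpha_x=2\pi$ except at the three outer nodes. Given positive radii $r=(r_x)$, replace each bounded triangle $xyz$ by a triangle with sides $r_x+r_y$, $r_y+r_z$, $r_z+r_x$. By the half-angle formula, its angle $\beta$ at $x$ satisfies
\begin{equation}
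\label{eq:angle}
\sin^2\frac{\beta}{2}=\frac{r_y}{r_x+r_y}\cdot\frac{r_z}{r_x+r_z}.
\end{equation}
Let $\theta_x(r)$ be the sum of these angles at $x$. Then $\sum_x\theta_x(r)=\sum_x\alpha_x$, since each bounded triangle contributes $\pi$ to both sides.

\medskip\noindent\emph{Finding the radii.}
Let $K$ be the set of positive vectors $r$ such that $\max_x r_x=1$, and such that $\theta_x(r)\le\alpha_x$ whenever $r_x<1$. It contains the all-ones vector, and we claim that it is compact. Take a convergent sequence in $K$, and let $S$ be the set of nodes whose radii tend to zero. If $S$ is empty, the limit is in $K$ by continuity. Otherwise, let $m$ be the number of bounded triangles with a corner in $S$. By~\eqref{eq:angle}, their angles at corners outside $S$ tend to zero. So $\sum_{x\in S}\theta_x\to m\pi$, which gives $m\pi\le\sum_{x\in S}\alpha_x$. But the right side adds up angles of these same $m$ triangles in the straight-line drawing. It omits at least one of their angles, because $S$ is not the whole node set and so some edge leaves $S$. This contradiction proves the claim.

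Choose $r\in K$ minimizing $\sum_x r_x$. If $\theta(r)\ne\alpha$, there are nodes $x$ and $y$ with $\theta_x<\alpha_x$ and $\theta_y>\alpha_y$, and the latter forces $r_y=1$. Decrease $r_x$ slightly. The maximum radius remains $1$, we still have $\theta_x<\alpha_x$, and by~\eqref{eq:angle} no other angle sum increases. So we remain in $K$, contradicting minimality. Hence $\theta(r)=\alpha$.

\medskip\noindent\emph{Placing the disks.}
Glue the triangles for these radii along their common sides. The resulting surface is simply connected and has angle $2\pi$ around each inner node. It therefore unfolds into the plane, by a continuous map that is an orientation-preserving isometry on each triangle. The three outer edges become the sides of a triangle $\Delta$. The number of small triangles covering a point that is on no edge equals the winding number of the boundary of $\Delta$ around that point. Thus the small triangles tile $\Delta$.

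Let $D_x$ be the disk of radius $r_x$ centered at the image of $x$. The disks at the corners of a triangle $xyz$ touch each other on its sides, and $D_x$ misses the side $yz$, which is covered by $D_y\cup D_z$. So $D_x$ meets each triangle at $x$ in a circular sector, and these sectors make up $D_x\cap\Delta$. It follows that the interior of each small triangle meets only the disks of its own corners. Likewise, the exterior of $\Delta$ meets only the three mutually touching outer disks. Hence the disks have disjoint interiors.

A boundary point of $D_x$ is interior to a triangle at $x$, or outside $\Delta$, or a contact point with a neighbor, in which case it lies in no third disk. So only adjacent nodes have touching disks. Finally, the disks cover all the edges, so the gaps are the uncovered part of each small triangle and the uncovered part of the exterior of $\Delta$.
\end{proof}

\end{document}
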